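\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{con}{Construction}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SW}{\mathrm{SW}}

\title{A Superlinear Lower Bound for Testing Planarity\\ and Excluded Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the query complexity of testing planarity in bounded-degree graphs depends on the distance parameter $\eps$. A sequence of works reduced the upper bound from triply exponential to polynomial in $1/\eps$, while the lower bound for two-sided error testers remained at the trivial $\Omega(1/\eps)$. In this work we prove that there is an absolute constant $c>0$ such that every tester for planarity makes $\Omega(1/\eps^{1+c})$ queries, even on graphs of maximum degree $3$. In particular, no tester has complexity nearly linear in $1/\eps$. The same bound holds for every proper minor-closed property of unbounded treewidth, and for testing bipartiteness under the promise that the input graph is planar. The proof constructs random planar networks that contain many short edge-disjoint paths between two terminals, but in which finding one such path costs polynomially more than its length.
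\end{abstract}

\section{Introduction}

How much of a graph must one see in order to be convinced that it is nearly planar? In the bounded-degree model of Goldreich and Ron~\cite{GR02}, a tester queries the incidence lists of an $n$-vertex graph with degree bound $d$. It should accept planar graphs, and reject graphs that cannot be made planar by $\eps dn$ edge modifications, each with probability at least $2/3$. Throughout, $d$ is a constant.

Benjamini, Schramm and Shapira~\cite{BSS} showed that planarity, like every minor-closed property, can be tested with a number of queries that does not depend on $n$. Their bound is triply exponential in $\poly(1/\eps)$. Hassidim et al.~\cite{HKNO} introduced {\em partition oracles}, which give local access to a partition of a minor-free graph into small parts with few edges between them, and reduced the bound to $2^{\poly(1/\eps)}$. Levi and Ron~\cite{LR} designed a quasi-polynomial partition oracle, and with it a tester that makes $2^{O(\log^2(1/\eps))}$ queries. Finally, Kumar, Seshadhri and Stolman obtained a polynomial tester~\cite{KSS19} and a polynomial partition oracle~\cite{KSS21}.

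The question that remains is which polynomial is the right one. A tester needs $\Omega(1/\eps)$ queries in order to notice $\Theta(\eps n)$ copies of $K_{3,3}$ placed among isolated vertices, and to the best of our knowledge nothing better was known. A partition oracle must return parts of size $\Omega(1/\eps^2)$ on a grid, but this says nothing about testers, which need not find any parts. For example, a disjoint union of toroidal grids of side $1/\eps$ is $\Omega(\eps)$-far from planar and has components of size $1/\eps^2$. Yet $O(1/\eps)$ queries expose it, since a tester can walk around a torus along two straight lines. It was thus conceivable that planarity, like connectivity~\cite{GR02}, can be tested with $\tilde O(1/\eps)$ queries.

\subsection{Our Contribution}

We show that this is not the case. Testing planarity requires
\[
\Omega(1/\eps^{1+c})
\]
queries, where $c>0$ is an absolute constant (Theorem~\ref{thm:main}). The bound holds for adaptive testers with two-sided error, for every $d\ge3$, and for every $n\ge 1/\eps^5$. The constant is very small: our proof gives $c=10^{-7}$, and we have not optimized it. Thus we prove that the exponent of $1/\eps$ is strictly greater than $1$, but we do not determine its value.

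\paragraph{Implications.}
The lower bound applies, with the same $c$, to testing $H$-minor freeness for every non-planar graph $H$. More generally, it applies to every proper minor-closed property of unbounded treewidth. It also applies to a standard task under the {\em promise} of planarity, namely testing bipartiteness. In all cases it holds even if the incidence lists of planar inputs are ordered according to a plane drawing. The details are in Section~\ref{sec:app}.

\paragraph{Techniques.}
Take a fixed non-planar graph and replace each of its edges by a planar two-terminal network. If the network has size $S$ and its terminals are joined by $F$ edge-disjoint paths, then the result is $\Omega(F/S)$-far from planar. To tell it apart from a planar graph made of the same networks, a tester has to cross at least one network. The $F$ paths have average length at most $S/F$, which plays the role of $1/\eps$. Hence we need a network that is much harder to cross than its paths are long.

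We start from a strip of the square lattice, in which almost all edges lie on edge-disjoint paths between the terminals. At a small fraction $1/g$ of the lattice sites we insert a {\em defect} with two additional edges. A path that goes through a suitable defect sees nothing unusual, but its continuation is rotated by a right angle. Now consider about $\sqrt g$ consecutive steps of an algorithm. If it spends even one of them on anything other than moving forward, then it wastes about a $1/\sqrt g$ fraction of these steps. If it only moves forward, then with probability about $1/\sqrt g$ it is rotated without noticing, and wastes a constant fraction of them. Either way the cost of crossing grows by a factor of $1+\Omega(1/\sqrt g)$, whereas the size grows only by a factor of $1+O(1/g)$.

This constant-factor gain becomes polynomial when we substitute the network into its own edges recursively. Since the gain is small, it is essential that substitution loses nothing, and we define a measure of crossing cost for which this is true. Substitution creates vertices of high degree. We replace them by cylindrical grids, and arrange the parameters so that the grids increase the size by a constant factor in total.

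\subsection{Other Related Work}

The closest lower bound we know of is due to Basu, Kumar and Seshadhri~\cite{BKS}. They showed that testing isomorphism to a fixed planar graph may require $\exp(\Omega(1/\eps^2))$ queries, which matches their quantitative form of the theorem of Newman and Sohler~\cite{NS}. Their bound comes from estimating a distribution over many types of components, and it cannot hold for minor-closed properties, by~\cite{KSS19}. With one-sided error, testing planarity requires $\Omega(\sqrt n)$ queries~\cite{CGRSSS}, and $n^{1/2+o(1)}$ queries suffice~\cite{KSS18}. That lower bound concerns the cost of finding a forbidden minor, and does not constrain two-sided error testers. Kumar, Lahiri and Seshadhri~\cite{KLS} recently gave upper and lower bounds on the randomness used by partition oracles. Polynomial testers for outerplanarity and for bounded treewidth were given by Yoshida and Ito~\cite{YI} and by Edelman et al.~\cite{EHNO}. Our lower bound does not apply to these properties.

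Several of our ingredients are familiar from other settings. Recursive edge substitution is a common source of hard planar instances for metric embeddings (see, e.g., Lee and Raghavendra~\cite{LeeR}). Amplifying a small gain in expected cost through recursion is the method behind the randomized decision-tree lower bounds of Saks and Wigderson~\cite{SW} and of Jayram, Kumar and Sivakumar~\cite{JKS}. Recursive constructions also give lower bounds for local search in channel graphs~\cite{HP} and for online graph exploration~\cite{BDHK}, and the speed of local explorations of random planar maps is studied in~\cite{CM}. Replacing a high-degree vertex by a grid is a standard device, as is the lazy assignment of labels in lower bounds for testers~\cite{GR02}.

\section{Preliminaries}

Inputs are simple graphs on the vertex set $\{1,\dots,n\}$ with degrees at most $d$. A query $(v,i)$ returns the $i^{\rm th}$ neighbor of $v$, or a special symbol if there is none. A graph is {\em $\eps$-far} from a property if more than $\eps dn$ edges must be added or removed in order to obtain the property. In intermediate constructions we allow loops, parallel edges and large degrees. Every edge has two {\em darts}, one at each of its ends.

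\begin{defn}
A {\em network} is a connected multigraph drawn without crossings in a closed disc. It has two {\em terminals}, the {\em source} and the {\em sink}, at the bottom and top points of the disc, and the rest of it lies in the interior. The other vertices are {\em inner}. The drawing determines a clockwise order on the darts at each vertex, which is cyclic at inner vertices and linear at the terminals. We identify drawings that give the same orders.

A network has {\em width} $f$ if both terminals have degree $f$ and they are joined by $f$ edge-disjoint simple paths, called {\em lanes}. Its {\em weight} is the sum of $\deg(v)^2$ over its inner vertices. Its {\em reverse} is obtained by rotating the disc by a half-turn, which exchanges the terminals.
\end{defn}

A {\em random network} is a finitely supported distribution over networks that all have the same width and the same multiset of degrees. It is {\em reversible} if the distribution is invariant under taking the reverse.

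\begin{defn}\label{def:price}
An {\em exploration} of a network starts with only the source {\em discovered}. At any moment, the {\em view} consists of the degrees of the discovered vertices, in order of discovery, and of all pairs of darts at discovered vertices that form an edge. The darts at the source are numbered in their linear order. The darts at any other vertex are numbered $0,1,2,\dots$ clockwise, starting from the dart through which it was discovered. A {\em probe} selects an unpaired dart in the view and discovers the vertex at the other end of its edge.

A {\em strategy} uses the view and its own coins to choose the next probe, or to stop. If the sink is discovered then the exploration ends and {\em succeeds}. A random network has {\em price at least $\pi$} if every strategy satisfies
\[
\E[\text{number of probes}]\;\ge\;\pi\cdot\Pr[\text{success}].
\]
\end{defn}

Note that edges between discovered vertices are revealed free of charge. We take strategies to be defined on all views, including views that occur with probability zero. The next lemma says that nothing is gained by exploring many networks in parallel.

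\begin{lem}\label{lem:parallel}
Let $B_1,\dots,B_M$ be independent samples of a random network with price at least $\pi$. Consider a process whose other randomness is independent of the samples, and which learns about each $B_a$ only by exploring it, until it {\em releases} $B_a$. After that it may read all of $B_a$, but it makes no more probes in it. A sample is released at the latest when its sink is discovered. Then the expected total number of probes is at least $\pi$ times the expected number of successful explorations.
\end{lem}

\begin{proof}
Fix $a$, and regard the other samples and all other randomness as coins. The probes made in $B_a$ then form a strategy, which stops when $B_a$ is released or the process ends. Apply Definition~\ref{def:price} and sum over $a$.
\end{proof}

\begin{defn}
Let $A$ be a random network, or any multigraph with a cyclic order on the darts at each vertex, and let $B$ be a reversible random network. The {\em substitution} $A\circ B$ replaces every edge $uv$ of $A$ by an independent sample of $B$, whose terminals are identified with $u$ and $v$. In the order at $u$, the dart of $uv$ is replaced by the sequence of darts of the corresponding terminal, and likewise at $v$.
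\end{defn}

By reversibility it does not matter which end of an edge receives the source. If $A$ is a random network then so is $A\circ B$, and it is reversible if $A$ is. Widths multiply, since we may concatenate the $i^{\rm th}$ lanes of the samples along any lane of $A$. Prices multiply as well.

\begin{lem}\label{lem:compose}
If $A$ has price at least $\pi_A$, and $B$ is reversible and has price at least $\pi_B$, then $A\circ B$ has price at least $\pi_A\pi_B$.
\end{lem}

\begin{proof}
Given a strategy $S$ for $A\circ B$, we define a strategy $S'$ for $A$ that simulates it. Whenever $S'$ discovers a vertex of $A$ (including the source), it attaches to each unpaired dart $\delta$ at this vertex a new sample $B_\delta$ of $B$, by its source, and calls this sample {\em pending}. A loop at the vertex receives one new sample, which is released at once.

A probe of $S$ in a pending sample $B_\delta$ is answered by probing $B_\delta$. If this discovers the sink of $B_\delta$, then $S'$ probes $\delta$, and so discovers a new vertex $v$ of $A$. Its view now shows every edge between $v$ and a previously discovered vertex. For each such edge, $S'$ releases the sample that is pending at the other end, and identifies the sink of that sample with $v$. Probes of $S$ in released samples are answered by reading them.

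Thus each edge of $A$ receives a new independent sample at the moment its first endpoint is discovered. By reversibility, $S$ is run on a network distributed as $A\circ B$. The two strategies discover the same vertices of $A$, so they succeed together. Each probe of $S'$ corresponds to a successful exploration of a sample. By Lemma~\ref{lem:parallel},
\[
\E[\text{probes of }S]\;\ge\;\pi_B\,\E[\text{probes of }S']\;\ge\;\pi_B\pi_A\Pr[\text{success}].\qedhere
\]
\end{proof}

\section{A Network That Is Hard to Cross}\label{sec:basic}

A network with $\kappa$ edges and width $f$ always has a lane of length at most $\kappa/f$. In this section we construct a random network whose price exceeds $\kappa/f$. We use the constants
\[
g=10^6,\qquad m=g^2,\qquad W=g^4,\qquad b=g^3+g^2,\qquad X=gb+1=W+g^3+1 .
\]

The network is based on the square lattice drawn diagonally. Its {\em sites} are the integer points $(x,y)$ with $x+y$ even, $|x|\le X$ and $0\le y\le m$. Two sites are adjacent if they differ by one of
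\[
\NE=(1,1),\qquad \NW=(-1,1),\qquad \SE=(1,-1),\qquad \SW=(-1,-1).
\]
{\em Row $y$} consists of the sites with second coordinate $y$. At a site of degree four we name the darts by their directions, so that their clockwise order is $\SW,\NW,\NE,\SE$. Since $X$ is odd and $m$ is even, all sites have degree two or four. Each of the rows $1,\dots,m-1$ has $X-1$ or $X$ sites of degree four.

A {\em defect} at a site $z$ of degree four is one of the following nine modifications (see Figure~\ref{fig}). Each of them adds one vertex of degree four and two edges.
\begin{itemize}
\item The {\em bigon} splits $z$ into two vertices $z'$ and $z''$, joined by two parallel edges $e_1,e_2$. The clockwise orders are $(\SW,\NW,e_1,e_2)$ at $z'$ and $(e_1,\NE,\SE,e_2)$ at $z''$.
\item A {\em curl} inserts a new vertex $z'$ into one of the four edges at $z$, next to $z$, and attaches a loop to $z'$ on one of the two sides of that edge. We regard $z'z$ and the loop as the two new edges. There are eight curls.
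\end{itemize}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.1]
\draw (-0.9,0.9)--(0,0) (1.4,0)--(2.3,0.9);
\draw (0,0) to[bend right=40] node[below]{$e_2$} (1.4,0);
\draw[ultra thick,->] (-0.9,-0.9)--(0,0) to[bend left=40] node[above]{$e_1$} (1.4,0)--(2.3,-0.9);
\fill (0,0) circle (2.5pt) node[left=3pt]{$z'$};
\fill (1.4,0) circle (2.5pt) node[right=3pt]{$z''$};
\draw (5.5,1.0)--(6.2,0.3)--(6.9,-0.4);
\draw (5.5,-0.4) .. controls (6.6,-0.6) and (5.7,-1.5) .. (5.5,-0.4);
\draw[ultra thick,->] (4.9,-1.0)--(6.9,1.0);
\fill (5.5,-0.4) circle (2.5pt) node[left=3pt]{$z'$};
\fill (6.2,0.3) circle (2.5pt) node[above=3pt]{$z$};
\end{tikzpicture}
\caption{The bigon (left) and a curl (right). On the left, the bold path goes straight at both vertices but leaves in direction $\SE$. On the right, it turns left at $z'$ but keeps its direction $\NE$. In both cases it is rotated clockwise relative to a path that makes the same turns in the lattice.}
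\label{fig}
\end{figure}

\begin{con}[The random network $N$]\label{con:N}\leavevmode
\begin{enumerate}
\item Independently for each of the rows $1,\dots,m-1$, choose a uniformly random set of $b$ sites of degree four. At each chosen site insert a defect, selected uniformly and independently among the nine.
\item Merge the sites of row $0$ with $|x|\le W$ into the source, and the sites of row $m$ with $|x|\le W$ into the sink.
\item Subdivide every edge once. Call the new vertices {\em midpoints}.
\end{enumerate}
\end{con}

\begin{thm}\label{thm:basic}
The random network $N$ is reversible, and its inner vertices have degree two or four. It has width $f=2(W+1)$ and $\kappa$ edges, where $2f\le\kappa<5\cdot10^{36}$. Its price is at least $(1+10^{-5})\,\kappa/f$.
\end{thm}

We first set up some notation. Give each site $(x,y)$ the {\em height} $2y$. The vertices of a defect, including the midpoints of its two new edges, inherit the height and the $x$-coordinate of its site. For the midpoint of a lattice edge, both quantities are the averages of their values at its ends. The source has height $0$ and the sink has height $L=2m$.

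The {\em record} of an exploration is the largest height of a discovered vertex. A probe raises it by at most $1$. Every vertex discovered in the first $gL$ probes has $|x|\le W+gL/2=X-1$, so during these probes the sides of the strip are not reached. Finally, let
\[
\ell=10^4,\qquad w=2\ell .
\]
The heart of the proof is that no strategy can keep raising the record at full speed.

\begin{lem}\label{lem:window}
Fix a deterministic strategy, and integers $\tau\le gL-w$ and $R<L-w$. Condition on the event that the strategy makes more than $\tau$ probes and that the record after $\tau$ probes is $R$. Let $\Delta$ be the increase of the record during probes $\tau+1,\dots,\tau+w$. Then $\E[\Delta]\le w-1/2$.
\end{lem}

\begin{proof}
Let $y_0=\lfloor R/2\rfloor$. The conditioning event, and the course of the first $\tau$ probes when it occurs, are determined by the defects in the rows up to $y_0$. Fix these defects. The higher rows, which we call {\em fresh}, still have their original distribution. In particular, a degree-four site in a fresh row is defective with probability between $1/(g+1)$ and $1/g$. The upper bound remains true when we condition on a defect at another site.

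Consider the {\em reference run}: the next $w$ probes that the strategy would make if the fresh rows had no defects. Call it {\em perfect} if all $w$ probes are made and each of them raises the record. Since always $\Delta\le w$, it suffices to show that $\E[w-\Delta]\ge1/2$.

\medskip\noindent
{\sf Case 1:} The reference run is not perfect. It discovers at most $w$ sites in fresh rows. With probability at least $1-w/g>1/2$ none of them is defective. In that event the actual run coincides with the reference run, and $\Delta\le w-1$.

\medskip\noindent
{\sf Case 2:} The reference run is perfect. Then each of its probes after the first is made from the most recently discovered vertex, since this is the only discovered vertex at the record height. So the run follows an upward path. The path contains $\ell$ sites $z_1,\dots,z_\ell$, where $z_i$ is in row $y_0+i$. For $i\ge2$ let $d_i=z_i-z_{i-1}\in\{\NE,\NW\}$. Each such {\em step} takes two probes. For $\ell/2<i<\ell$ define
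\[
a_i=|\{j:\ i<j\le\ell,\ d_j=d_i\}| .
\]
We will exhibit disjoint events $\mathcal E_i$ with $\Pr[\mathcal E_i]\ge1/(10g)$, such that $\Delta\le w-2a_i$ on $\mathcal E_i$.

Fix $i$ and suppose that $d_i=\NE$. (The case $d_i=\NW$ is the mirror image, and the set of defects is closed under reflection.) Let $\rho$ be the clockwise rotation by a right angle, so that $\rho(\NW)=\NE$ and $\rho(\NE)=\SE$. We prescribe a defect at $z_i$, and trace the path that leaves each vertex by the same dart number as the reference run. Both paths enter $z_i$ through the dart $\SW$.
\begin{itemize}
\item If $d_{i+1}=\NE$, then the reference run leaves $z_i$ by dart $2$. We prescribe the bigon. Dart $2$ at $z'$ is $e_1$, which leads to $z''$. In the order at $z''$ the edge $e_1$ takes the place of $\NW$. So the path is now at the site $z_i$, as though it had arrived by a step in direction $\SE$.
\item If $d_{i+1}=\NW$, then the reference run leaves $z_i$ by dart $1$. We prescribe the curl on the $\SW$ edge in which dart $1$ at $z'$ leads to $z_i$. So the path is now at the site $z_i$, as though it had arrived by a step in direction $\NE$.
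\end{itemize}
In both cases step $i+1$ is spent inside the defect, and the path ends up at $z_i$ heading in direction $\rho(d_{i+1})$. The rotation $\rho$ preserves clockwise orders. Hence, as long as the path meets no other defect, its next steps are $\rho(d_{i+2}),\dots,\rho(d_\ell)$. Call the sites reached by these steps the {\em rotated sites}. They have the following properties.
\begin{enumerate}
\item They are distinct from each other and from $z_i$, because the steps $\NE$ and $\SE$ both increase $x$.
\item They are distinct from $z_1,\dots,z_{i-1}$. Indeed, none of the steps $\NE,\NW,\SE$ decreases $x+y$, and the step $d_i=\NE$ increases it. So $x+y$ is smaller at $z_1,\dots,z_{i-1}$ than at $z_i$, and at the rotated sites it is at least as large as at $z_i$.
\item They lie in rows between $y_0+i-(\ell-i-1)\ge y_0+3$ and $y_0+\ell\le m-1$. Thus they are in fresh rows, and the rotated part of the path is not adjacent to any vertex discovered in the first $\tau$ probes.
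\end{enumerate}

Let $\mathcal E_i$ be the event that $z_i$ has the prescribed defect, while $z_1,\dots,z_{i-1}$ and the rotated sites have none. On $\mathcal E_i$ the first defective site among $z_1,\dots,z_\ell$ is $z_i$, so these events are disjoint. Moreover,
\[
\Pr[\mathcal E_i]\;\ge\;\frac1{9(g+1)}\left(1-\frac{\ell}{g}\right)\;\ge\;\frac1{10g}.
\]

We claim that on $\mathcal E_i$ the actual run follows the path just traced, up to the end of step $\ell$. Until it reaches $z_i$ it coincides with the reference run. From then on, both paths alternate between vertices of degree four and of degree two. By Items 1--3, and since every edge is subdivided, on both paths each new vertex is joined to the previously discovered vertices only by the edge through which it is reached. By induction the two views are identical after every probe, and so the strategy keeps choosing the same dart numbers. This proves the claim.

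Now consider any $j>i$ with $d_j=\NE$. In the actual run, step $j$ either stays inside the defect (if $j=i+1$) or goes down in direction $\SE$. Neither of its two probes raises the record. Hence $\Delta\le w-2a_i$ on $\mathcal E_i$.

Finally, $\sum_i a_i$ counts the pairs of equal elements among the $\ell/2$ directions $d_{\ell/2+1},\dots,d_\ell$. These take only two values, so $\sum_i a_i\ge2\binom{\ell/4}{2}>6\cdot10^6$. Therefore
\[
\E[w-\Delta]\;\ge\;\sum_i\frac{2a_i}{10g}\;>\;1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
The half-turn $(x,y)\mapsto(-x,m-y)$ preserves the lattice and permutes the nine defects, so $N$ is reversible. The number of defects is fixed, and hence so is the multiset of degrees.

Both terminals have degree $2(W+1)$. For every integer $x$ with $-W-1\le x\le W$, the lattice edges between the vertical lines at $x$ and $x+1$ form a zigzag path from the source to the sink. These $2(W+1)$ paths are edge-disjoint. At each site such a path uses either $\SW$ and $\NW$, or $\SE$ and $\NE$. A bigon therefore leaves the paths intact, and a curl can only lengthen one of them. So $N$ has width $f$.

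The lattice has $2Xm$ edges, and thus $\kappa=2\bigl(2Xm+2(m-1)b\bigr)$. This gives $2f\le\kappa<5\cdot10^{36}$, and
\begin{equation}\label{eq:size}
\frac{\kappa}{f}\;\le\;L\cdot\frac{X+b}{W+1}\;\le\;(1+3\cdot10^{-6})\,L .
\end{equation}

It remains to bound the price. By averaging over the coins we may consider a deterministic strategy. Let $C$ be its number of probes, and divide the probes into consecutive {\em windows} of $w$ probes each. Note that $w$ divides $gL$. Say that window $j$ is {\em counted} if $2\le j\le gL/w$, the strategy makes a probe in it, and the record at its start is less than $L-w$. At most $C/w$ windows are counted. By Lemma~\ref{lem:window}, the expected total increase of the record in counted windows is at most $(w-1/2)\,\E[C]/w$.

If the exploration succeeds within $gL$ probes, then this total increase is at least $L-2w$, since the first window accounts for at most $w$. In addition, $\Pr[C>gL]\le\E[C]/(gL)$ by Markov's inequality. Hence
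\[
\Pr[\text{success}]\;\le\;\frac{\E[C]}{L}\left(\frac{1-1/(2w)}{1-2w/L}+\frac1g\right)\;\le\;\frac{\E[C]}{(1+2\cdot10^{-5})\,L},
\]
where we used $1/(2w)=2.5\cdot10^{-5}$, $2w/L=2\cdot10^{-8}$ and $1/g=10^{-6}$. Together with Equation~\eqref{eq:size}, this proves the theorem.
\end{proof}

\section{The Lower Bound}\label{sec:lb}

In this section we amplify the gain of Theorem~\ref{thm:basic} and turn it into a lower bound for testers. A {\em pattern} is a simple connected $3$-regular graph with a cyclic order on the darts at each vertex. It is {\em plane} if these orders come from a drawing in the plane without crossings.

\begin{thm}\label{thm:main}
Let $c=10^{-7}$, and fix $d\ge3$ and a pattern $T_1$. For every sufficiently small $\eps>0$ and every $n\ge1/\eps^5$, there are two distributions $\mathcal D_0,\mathcal D_1$ over $n$-vertex graphs of maximum degree $3$ with the following properties.
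\begin{enumerate}
\item Every graph in the support of $\mathcal D_0$ is planar and bipartite.
\item Every graph in the support of $\mathcal D_1$ is $\eps$-far from being $T_1$-minor free. If $T_1$ is not bipartite, then it is also $\eps$-far from being bipartite. If $T_1$ is plane, then it is planar.
\item Any algorithm whose acceptance probabilities on $\mathcal D_0$ and $\mathcal D_1$ differ by at least $1/3$ makes $\Omega(1/\eps^{1+c})$ queries. The hidden constant depends only on $d$ and $T_1$.
\end{enumerate}
\end{thm}

We begin with the recursion. The constants $f$ and $\kappa$ are those of Theorem~\ref{thm:basic}.

\begin{lem}\label{lem:amplify}
For every $k\ge1$ there is a reversible random network $B$ of width $F=f^k$, weight at most $40F\kappa^k$, and price at least $\kappa^{(1+c)k}$. All its degrees are at least two, and it is bipartite with its terminals on opposite sides.
\end{lem}

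\begin{proof}
A path with $f$ edges has width $1$ and price at least $f$. Let $\Gamma$ be obtained by substituting this path into $N$. Then $\Gamma$ has width $f$, has $f\kappa$ edges, and has weight at most $8f\kappa$. By Lemma~\ref{lem:compose} its price is at least $(1+10^{-5})\kappa$. This is at least $\kappa^{1+c}$, because $\ln\kappa<85$.

Define $\Gamma_1=\Gamma$ and $\Gamma_j=\Gamma\circ\Gamma_{j-1}$. Then $\Gamma_k$ has width $F$, and by Lemma~\ref{lem:compose} its price is at least $\kappa^{(1+c)k}$. The weights $\mu_j$ of the networks $\Gamma_j$ satisfy $\mu_j=f^{2(j-1)}\mu_1+f\kappa\,\mu_{j-1}$. Since $f\le\kappa/2$,
\[
\mu_k=\mu_1\sum_{j=0}^{k-1}f^{2j}(f\kappa)^{k-1-j}\;\le\;8(f\kappa)^k\sum_{j\ge0}(f/\kappa)^j\;\le\;16F\kappa^k .
\]
As $f$ is even, $\Gamma$ is bipartite with both terminals on the same side. By induction the same is true of $\Gamma_k$.

Let $B$ consist of two independent samples of $\Gamma_k$, where the sink of the first is joined to the source of the second by $F$ parallel edges. It is reversible, has width $F$, and is bipartite with its terminals on opposite sides. Its weight is $2\mu_k+2(2F)^2\le40F\kappa^k$. A successful exploration of $B$ begins with a successful exploration of the first sample, which gives the bound on the price.
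\end{proof}

Next we reduce the degrees. The {\em hub} of order $D\ge2$ has the $2D^2$ vertices $(j,p)$, where $1\le j\le D$ and $p\in\mathbb Z_{2D}$. Its edges are
\[
\{(j,p),(j,p+1)\}\quad\text{and, for }j<D,\quad\{(j,2i+1),(j+1,2i)\}.
\]
The vertices with first coordinate $j$ form {\em ring} $j$. For $1\le i\le D$, {\em port} $i$ is the vertex $(1,2i)$, and {\em ray} $i$ is the path $(1,2i),(1,2i+1),(2,2i),(2,2i+1),\dots,(D,2i+1)$. We draw the rings concentrically, with ring $1$ outermost and $p$ increasing clockwise. The hub is bipartite according to the parity of $p$, so all ports are on the same side.

For a pattern $T$, let $G(T)$ be obtained from $T\circ B$ by replacing each vertex of degree $D$ by a hub of order $D$, and attaching its edges to the ports in clockwise order. This is a simple graph of maximum degree $3$. We list the neighbors of $(j,p)$ in clockwise order, starting from $(j,p+1)$. The shift $p\mapsto p+2$ preserves the hub and these lists, so it does not matter which edge is attached to port $1$. If $T$ has $r$ vertices, then $G(T)$ has exactly $r\sigma$ vertices, where
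\begin{equation}\label{eq:sigma}
\sigma=2(3F)^2+\tfrac32\cdot2\cdot\mathrm{weight}(B)\;\le\;138F\kappa^k
\end{equation}
does not depend on $T$.

\begin{lem}\label{lem:far}
If $T$ is plane then $G(T)$ is planar, and if $T$ is bipartite then so is $G(T)$. After the removal of fewer than $F/2$ edges, $G(T)$ still has $T$ as a minor, and if $T$ is not bipartite then it still contains an odd cycle.
\end{lem}

\begin{proof}
Substituting networks and inserting hubs both preserve a plane drawing. If $T$ is bipartite then so is $T\circ B$, because the terminals of $B$ are on opposite sides. So is $G(T)$, because all ports of a hub are on the same side.

For $1\le i\le F$, the union of the $i^{\rm th}$ lanes of all samples of $B$ is a subdivision of $T$, and these $F$ subdivisions are edge-disjoint. We turn the $i^{\rm th}$ subdivision into a subgraph $Q_i$ of $G(T)$ as follows. In every hub that it visits, we add the rays of the ports that it uses, and the ring whose number is the smallest of these port numbers. Since every ray meets every ring, the part of $Q_i$ in each such hub is connected. Hence $Q_i$ has $T$ as a minor. Lanes of $B$ have odd length, and paths between ports within a hub have even length. So an odd cycle of $T$ gives an odd cycle in $Q_i$.

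Different subgraphs $Q_i$ use different ports of a hub, and therefore different rays and different rings. An edge lies on at most one ray and at most one ring, so it belongs to at most two of the $Q_i$. Thus removing fewer than $F/2$ edges leaves some $Q_i$ intact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r$ be the number of vertices of $T_1$, and let $T_0$ be the cube, which is a plane bipartite pattern with $8$ vertices. Let $k$ be the largest integer with $\kappa^k\le1/(600\,rd\eps)$, so that $k\ge1$ for small $\eps$. Take $B$ from Lemma~\ref{lem:amplify}, and write
\[
\pi=\kappa^{(1+c)k}=\Theta(1/\eps^{1+c}).
\]
Put $s=8r\sigma$. By Equation~\eqref{eq:sigma} and $F\le\kappa^k$ we have $s=O(1/\eps^2)$. Let $\nu=\lfloor n/s\rfloor$, which is at least $n/(2s)$ for small $\eps$.

A graph from $\mathcal D_0$ consists of $r\nu$ independent samples of $G(T_0)$. A graph from $\mathcal D_1$ consists of $8\nu$ independent samples of $G(T_1)$. In both cases there are $\nu s$ vertices so far. We add $n-\nu s$ isolated vertices, and label all vertices by a uniformly random permutation.

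Item~1 and the planarity statement in Item~2 follow from Lemma~\ref{lem:far}. By the same lemma, to destroy all $T_1$ minors in a graph from $\mathcal D_1$, or all odd cycles when $T_1$ is not bipartite, one must remove at least
\[
8\nu\cdot\frac F2\;\ge\;\frac{nF}{4r\sigma}\;\ge\;\frac{n}{552\,r\kappa^k}\;>\;\eps dn
\]
edges. Adding edges does not help. This proves Item~2.

For Item~3, consider an algorithm that makes at most $q=\lfloor\pi/4\rfloor$ queries. We may fix its coins. Assign the labels lazily, so that a vertex receives a uniformly random unused label when it is first returned as an answer. Call a query {\em new} if its label has not appeared before. Such a label is given to a uniformly random unlabeled vertex.

We first pass to an {\em ideal experiment} for $T\in\{T_0,T_1\}$. In it, with probability $1-\nu s/n$ a new query refers to a new isolated vertex. Otherwise it refers to a uniformly random vertex in a new independent sample of $G(T)$. To couple the real and ideal experiments, draw a uniformly random vertex among all $n$ for each new query. The experiments agree unless this vertex lies in a component that was already visited. Components have at most $s$ vertices, so the two experiments are within statistical distance $q^2s/n$.

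Now consider a new query in the ideal experiment that refers to a vertex of $G(T)$. Since $T$ is $3$-regular and all samples of $B$ have the same weight, we may choose this vertex as follows. Pick a uniformly random edge $uv$ of $T$. With probability $18F^2/\sigma$ take a uniformly random vertex in the hubs of $u$ and $v$. Otherwise take a uniformly random vertex in the hubs of the inner vertices of the sample of $B$ on $uv$. We expose this sample, together with the hubs of $u$ and $v$. As $T$ is simple, there are four other edges at $u$ and $v$, and none of them has both ends in $\{u,v\}$. They carry four independent samples of $B$, which we call {\em pending}. By reversibility we may assume that their sources are at $u$ and $v$.

All other queries can be answered by exploring the pending samples. When a query follows an edge from a port into a hub that has not been exposed, we probe the corresponding dart. The resulting view determines the new hub, and all edges that join it to hubs exposed earlier. Here we use the shift symmetry of hubs to number its ports from the dart of arrival. Thus each query causes at most one probe.

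Stop the experiment when the sink of some pending sample is discovered, before answering that query. Up to this moment, the process is described entirely in terms of independent samples of $B$, the choice of vertices within them and within the hubs at their terminals, and the random labels. It does not depend on $T$. Hence the two ideal experiments can be coupled so that they agree unless they are stopped. By Lemma~\ref{lem:parallel}, applied to the at most $4q$ pending samples, they are stopped with probability at most $q/\pi\le1/4$.

It follows that the acceptance probabilities on $\mathcal D_0$ and $\mathcal D_1$ differ by at most
\[
\frac14+\frac{2q^2s}{n}\;=\;\frac14+O(\eps^{1-2c}),
\]
which is less than $1/3$ for small $\eps$. So an algorithm as in Item~3 makes more than $\pi/4=\Omega(1/\eps^{1+c})$ queries.
\end{proof}

\section{Applications}\label{sec:app}

We now list the lower bounds that follow from Theorem~\ref{thm:main}. All of them hold for adaptive testers with two-sided error, for every fixed $d\ge3$, every sufficiently small $\eps$ and every $n\ge1/\eps^5$, with $c=10^{-7}$.

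\begin{itemize}
\item Let $\mathcal P$ be a property that contains all planar graphs, and whose members are $K_h$-minor free for some fixed $h\ge5$. Let $T_1$ be obtained from $K_h$ by replacing each vertex by a cycle of length $h-1$, and attaching one of its edges to each vertex of the cycle. Then $T_1$, with arbitrary cyclic orders, is a pattern that has $K_h$ as a minor. So graphs from $\mathcal D_0$ are in $\mathcal P$, and graphs from $\mathcal D_1$ are $\eps$-far from $\mathcal P$. Hence testing $\mathcal P$ requires $\Omega(1/\eps^{1+c})$ queries. This covers planarity, embeddability in any fixed surface, and $H$-minor freeness for every non-planar graph $H$.

\item Robertson and Seymour~\cite{RS86} proved that for every planar graph $H$, the $H$-minor free graphs have bounded treewidth. Thus a minor-closed property of unbounded treewidth contains all planar graphs. If the property is proper, that is, it does not contain all graphs, then it excludes some $K_h$. By the previous item, testing any proper minor-closed property of unbounded treewidth requires $\Omega(1/\eps^{1+c})$ queries. By~\cite{KSS19}, $\poly(1/\eps)$ queries suffice.
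\end{itemize}

The last application concerns algorithms that work under the promise that the input graph is planar.

\begin{itemize}
\item Let $T_1$ be $K_4$ with a plane drawing. Then both distributions are supported on planar graphs. Those from $\mathcal D_0$ are bipartite, and those from $\mathcal D_1$ are $\eps$-far from being bipartite. Hence testing bipartiteness of planar graphs requires $\Omega(1/\eps^{1+c})$ queries. Here too $\poly(1/\eps)$ queries suffice, by the partition oracle of~\cite{KSS21}.
\end{itemize}

When $T$ is plane, the incidence lists of $G(T)$ give the clockwise order of the edges in a plane drawing. Therefore all these bounds remain valid if planar inputs are promised to be presented in this way.

\begin{thebibliography}{99}\small
\bibitem{BKS} S.~Basu, A.~Kumar, and C.~Seshadhri. The complexity of testing all properties of planar graphs, and the role of isomorphism. In {\em Proceedings of SODA}, 2022. arXiv:2108.10547.
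\bibitem{BSS} I.~Benjamini, O.~Schramm, and A.~Shapira. Every minor-closed property of sparse graphs is testable. In {\em Proceedings of STOC}, 2008.
\bibitem{BDHK} A.~Birx, Y.~Disser, A.~V. Hopp, and C.~Karousatou. Improved lower bound for competitive graph exploration. arXiv:2002.10958, 2020.
\bibitem{CM} N.~Curien and C.~Marzouk. Markovian explorations of random planar maps are roundish. arXiv:1902.10624, 2019.
\bibitem{CGRSSS} A.~Czumaj, O.~Goldreich, D.~Ron, C.~Seshadhri, A.~Shapira, and C.~Sohler. Finding cycles and trees in sublinear time. {\em Random Structures \& Algorithms}, 45(2):139--184, 2014.
\bibitem{EHNO} A.~Edelman, A.~Hassidim, H.~N. Nguyen, and K.~Onak. An efficient partitioning oracle for bounded-treewidth graphs. In {\em Proceedings of RANDOM}, 2011.
\bibitem{GR02} O.~Goldreich and D.~Ron. Property testing in bounded degree graphs. {\em Algorithmica}, 32(2):302--343, 2002.
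\bibitem{HKNO} A.~Hassidim, J.~A. Kelner, H.~N. Nguyen, and K.~Onak. Local graph partitions for approximation and testing. In {\em Proceedings of FOCS}, 2009.
\bibitem{HP} A.~H. Hunter and N.~Pippenger. Local versus global search in channel graphs. arXiv:1004.2526, 2010.
\bibitem{JKS} T.~S. Jayram, R.~Kumar, and D.~Sivakumar. Two applications of information complexity. In {\em Proceedings of STOC}, 2003.
\bibitem{KLS} A.~Kumar, A.~Lahiri, and C.~Seshadhri. Reducing the randomness in partition oracles for bounded degree minor-free graphs. arXiv:2605.23509, 2026.
\bibitem{KSS18} A.~Kumar, C.~Seshadhri, and A.~Stolman. Finding forbidden minors in sublinear time: a $n^{1/2+o(1)}$-query one-sided tester for minor closed properties on bounded degree graphs. In {\em Proceedings of FOCS}, 2018.
\bibitem{KSS19} A.~Kumar, C.~Seshadhri, and A.~Stolman. Random walks and forbidden minors II: a $\poly(d\eps^{-1})$-query tester for minor-closed properties of bounded-degree graphs. In {\em Proceedings of STOC}, 2019.
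\bibitem{KSS21} A.~Kumar, C.~Seshadhri, and A.~Stolman. Random walks and forbidden minors III: $\poly(d\eps^{-1})$-time partition oracles for minor-free graph classes. In {\em Proceedings of FOCS}, 2021.
\bibitem{LeeR} J.~R. Lee and P.~Raghavendra. Coarse differentiation and multi-flows in planar graphs. {\em Discrete \& Computational Geometry}, 43(2):346--362, 2010.
\bibitem{LR} R.~Levi and D.~Ron. A quasi-polynomial time partition oracle for graphs with an excluded minor. {\em ACM Transactions on Algorithms}, 11(3), 2015. arXiv:1302.3417.
\bibitem{NS} I.~Newman and C.~Sohler. Every property of hyperfinite graphs is testable. {\em SIAM Journal on Computing}, 42(3):1095--1112, 2013.
\bibitem{RS86} N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a planar graph. {\em Journal of Combinatorial Theory, Series B}, 41(1):92--114, 1986.
\bibitem{SW} M.~Saks and A.~Wigderson. Probabilistic Boolean decision trees and the complexity of evaluating game trees. In {\em Proceedings of FOCS}, 1986.
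\bibitem{YI} Y.~Yoshida and H.~Ito. Testing outerplanarity of bounded degree graphs. In {\em Proceedings of RANDOM}, 2010.
\end{thebibliography}

\end{document}
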